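\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Lower bounds for the Skyrme energy]{Dirac zero modes and \\ lower bounds for the Skyrme energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Faddeev's bound gives $12\pi^2$ for the energy of a Skyrmion of degree one in $\R^3$, while the conjectured minimum is about $1.232\cdot 12\pi^2$. We raise the lower bound to $1.104\cdot 12\pi^2$. On a three-sphere of radius $L$ we show, for every $N$, that the standard embedding into $SU(N)$ has least energy among topologically non-trivial fields if and only if $L\leq\sqrt2$, and we determine all minimizers in this range. Both results follow from one conformally invariant fact: the quartic energy density of a non-trivial field defines a potential that is strong enough to bind.
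\end{abstract}

\maketitle

\section{Introduction}

In Skyrme's model \cite{Sk} a baryon is a topologically non-trivial map from space into the group $SU(N)$, where $N\geq2$ is the number of flavours. The basic lower bound for its energy comes from completing a square at each point. That argument is blind to how the energy is distributed in space, and in Euclidean space it is not sharp. In this paper we use a second, non-local consequence of the topology, namely that an associated Dirac operator must have a zero mode. This improves the bound in $\R^3$ by more than ten percent and gives the exact minimum on spheres up to the critical radius.

\subsection{The Skyrme energy}

Let $M$ be $\R^3$ or a round three-sphere. On skew-Hermitian $N\times N$ matrices we use the inner product $\langle X,Y\rangle=-\frac12\tr XY$, which makes $SU(2)$ a sphere of radius one. For $u:M\to SU(N)$ and a positively oriented orthonormal frame $e_1,e_2,e_3$ put
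$$
\alpha:=u^{-1}du\,,\qquad \alpha_k:=\alpha(e_k)\,,\qquad \beta_k:=\tfrac12[\alpha_i,\alpha_j]\,,
$$
where $(i,j,k)$ is a cyclic permutation of $(1,2,3)$. The $\beta_k$ are the components of the one-form $\beta=\frac12*(\alpha\wedge\alpha)$. The \textbf{energy} and the \textbf{degree} of $u$ are
$$
E[u]:=\int_M\left(|\alpha|^2+|\beta|^2\right),
\qquad
B[u]:=\frac1{6\pi^2}\int_M\langle\alpha,\beta\rangle=-\frac1{24\pi^2}\int_M\tr(\alpha\wedge\alpha\wedge\alpha)\,.
$$
We call $u$ \emph{admissible} if it is weakly differentiable, $E[u]<\infty$ and $du\in L^3(M)$. Every Lipschitz map of finite energy is admissible, and the degree of an admissible map is an integer. The identity
\begin{equation}\label{eq:square}
E[u]=\int_M|\alpha\mp\beta|^2\pm12\pi^2B[u]
\end{equation}
gives \textbf{Faddeev's bound} \cite{Fa}
\begin{equation}\label{eq:faddeev}
E[u]\geq12\pi^2\,|B[u]|\,.
\end{equation}

For $M=\R^3$ and $N=2$ the existence of a minimizer of degree one was studied by Esteban \cite{Es} and by Lin and Yang \cite{LiYa}. The minimizer is conjectured to be Skyrme's spherically symmetric `hedgehog', whose energy is numerically $1.232\cdot12\pi^2$; see \cite[Ch.~9]{MaSu}. Equality in \eqref{eq:faddeev} would force $u$ to be an isometry and is therefore impossible \cite{Ma}. We know of no explicit constant in the literature, however, that improves on \eqref{eq:faddeev} for this energy. Theorem \ref{euclid} below removes about $45\%$ of the gap between \eqref{eq:faddeev} and the conjectured value. It does not prove the hedgehog conjecture, which remains open.

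\subsection{Skyrmions on spheres}

Manton and Ruback \cite{MaRu} placed the model on a sphere $\Sph^3_L$ of radius $L$ in order to describe matter at high density. Let $\iota:\Sph^3_L\to SU(2)\subset SU(N)$ be the standard embedding, that is, the dilation onto the unit sphere $SU(2)$ followed by the inclusion as the upper left block. We orient the sphere so that $B[\iota]=1$. Then
$$
E[\iota]=6\pi^2\left(L+L^{-1}\right).
$$
For $N=2$ Manton \cite{Ma} showed that $\iota$ is a minimizer if $L\leq1$ and that it loses its stability at $L=\sqrt2$. Loss \cite{Lo} obtained minimality in a restricted class of maps for $L\leq\sqrt{3/2}$. The picture that emerged from these papers is that $\iota$ is the ground state all the way up to $L=\sqrt2$, where the baryon localizes. Theorem \ref{sphere} confirms this for every $N$.

For $N=2$ the inequality in that theorem can also be deduced, by averaging over the Hopf projections $SU(2)\to\Sph^2$, from the analogous statement for the Hopf map proposed by Ward \cite{Wa}. Guerra, Lamy and Zemas \cite{GuLaZe} proved Ward's statement for large coupling. We understand that G.~Wang and M.~Zhang have announced it in the full range, as a consequence of a sharp Sobolev inequality for the curl. We have not been able to consult their work, and we claim no priority for the case $N=2$ of Theorem \ref{sphere}. The reduction to the Hopf map is not available for $N\geq3$.


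\section{Main results}

Let $j_{2,1}=5.1356\ldots$ be the first positive zero of the Bessel function $J_2$.

\begin{theorem}[\textbf{Lower bound in Euclidean space}]\label{euclid}
Let $N\geq2$ and let $u:\R^3\to SU(N)$ be admissible with $B[u]\neq0$. Then
\begin{equation}\label{eq:euclid}
E[u]\geq12\pi^2\kappa\,,\qquad\text{where}\quad \kappa=\frac{8\,j_{2,1}}{3^{9/4}\,\pi}=1.1041\ldots
\end{equation}
\end{theorem}

One should not expect a factor $|B[u]|$ on the right side of \eqref{eq:euclid}, since numerically the energy per baryon of large Skyrmions falls below $1.1\cdot12\pi^2$ \cite[Ch.~9]{MaSu}. Our bound reflects a cost that is specific to an isolated baryon.

On spheres the same method gives a sharp answer.

\begin{theorem}[\textbf{Ground states on spheres}]\label{sphere}
Let $N\geq2$ and $0<L\leq\sqrt2$, and let $u:\Sph^3_L\to SU(N)$ be admissible with $B[u]\neq0$. Then
\begin{equation}\label{eq:sphere}
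E[u]\geq6\pi^2\left(L+L^{-1}\right).
\end{equation}
The minimizers are exactly the maps $u=g_1(\iota\circ\mathcal R)g_2$ with $g_1,g_2\in SU(N)$ and $\mathcal R\in O(4)$. For $L>\sqrt2$ inequality \eqref{eq:sphere} is false.
\end{theorem}

Both inequalities pass to limits of admissible maps along which $\alpha$ and $\beta$ converge in $L^2$. We do not discuss whether every map of finite energy is such a limit.

\subsection*{Outline of the proofs of Theorems \ref{euclid} and \ref{sphere}}

The only feature of $u$ that we retain is the scalar function
\begin{equation}\label{eq:v}
V_u:=|\beta|/\sqrt3\,.
\end{equation}
It is normalized so that $V_\iota\equiv1$ on the unit sphere. By definition and by Lemma \ref{algebra} below,
\begin{equation}\label{eq:pointwise}
|\beta|^2=3V_u^2\,,\qquad|\alpha|^2\geq3V_u\,.
\end{equation}

We write $\Sph^3$ for the unit sphere and $\sigma$ for its uniform probability measure. A function $0\leq V\in L^{3/2}$ on $\Sph^3$, respectively on $\R^3$, is said to \emph{bind} if there is a non-zero real $\psi\in H^1(\Sph^3)$, respectively $\psi\in\dot H^1(\R^3)$, such that
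\begin{equation}\label{eq:bind}
\int_{\Sph^3}\left(\tfrac43|\nabla\psi|^2+\psi^2\right)\leq\int_{\Sph^3}V\psi^2\,,
\qquad\text{respectively}\qquad
\tfrac43\int_{\R^3}|\nabla\psi|^2\leq\int_{\R^3}V\psi^2\,.
\end{equation}
The topology enters only through the following result.

\begin{theorem}[\textbf{Non-trivial fields bind}]\label{binding}
If $u$ is an admissible map from $\Sph^3$ or $\R^3$ to $SU(N)$ with $B[u]\neq0$, then $V_u$ binds.
\end{theorem}

The tools behind Theorem \ref{binding} are known. The use of spectral flow to produce zero modes goes back to Vafa and Witten \cite{VaWi}. For $N=2$ the theorem is a spectral form of the scalar curvature comparison of Llarull \cite{Ll} and Listing \cite{Lis}; see \cite{LiSuWa,Ba} for proofs by spectral flow. The passage from a spinor to the conformal Laplacian is Hijazi's \cite{Hi}, and Frank and Loss \cite{FrLo} used it for magnetic zero modes. What we add is the sharp estimate for $SU(N)$ and the observation that the resulting constraint is well suited to the Skyrme energy.

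It remains to find out how large a binding potential has to be.

\begin{proposition}[\textbf{Size of binding potentials}]\label{size}
\
\begin{enumerate}
\item If $V\in L^2(\Sph^3)$ binds and $0<L\leq\sqrt2$, then
\begin{equation}\label{eq:sizesphere}
\int_{\Sph^3}\left(V^2+L^2V\right)d\sigma\geq1+L^2\,,
\end{equation}
with equality only for $V\equiv1$.
\item If $V\in L^1\cap L^2(\R^3)$ binds, then
\begin{equation}\label{eq:sizeeuclid}
\left(\int_{\R^3}V\,dx\int_{\R^3}V^2\,dx\right)^{1/2}\geq2\pi^2\kappa\,.
\end{equation}
\end{enumerate}
\end{proposition}

Theorem \ref{binding} is proved in Section \ref{sec:zero} and Proposition \ref{size} in Section \ref{sec:size}. We now deduce the main results from them.

\begin{proof}[Proof of Theorem \ref{euclid}]
By \eqref{eq:pointwise}, $V_u\in L^1\cap L^2$ and
$$
E[u]\geq3\int_{\R^3}\left(V_u+V_u^2\right)dx\geq6\left(\int_{\R^3}V_u\,dx\int_{\R^3}V_u^2\,dx\right)^{1/2}.
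$$
Since $V_u$ binds, \eqref{eq:sizeeuclid} shows that the right side is at least $12\pi^2\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sphere}]
We regard $u$ as a map on the unit sphere and compute $\alpha$, $\beta$ and $V_u$ there. By scaling, \eqref{eq:pointwise}, Theorem \ref{binding} and \eqref{eq:sizesphere}, the energy on $\Sph^3_L$ is
\begin{equation}\label{eq:chain}
\begin{split}
2\pi^2\int_{\Sph^3}\left(L|\alpha|^2+L^{-1}|\beta|^2\right)d\sigma
&\geq\frac{6\pi^2}L\int_{\Sph^3}\left(V_u^2+L^2V_u\right)d\sigma\\
&\geq6\pi^2\left(L+L^{-1}\right).
\end{split}
\end{equation}
This is \eqref{eq:sphere}. The maps listed in the theorem have the same energy as $\iota$, so they are minimizers.

Conversely, suppose that both steps in \eqref{eq:chain} are equalities. Then $V_u\equiv1$ and $|\alpha|^2=|\beta|^2=3$. After composing with a reflection we may assume that $B[u]\geq1$. On the unit sphere \eqref{eq:square} now reads
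$$
12\pi^2=\int_{\Sph^3}|\alpha-\beta|^2+12\pi^2B[u]\,,
$$
and therefore $\beta=\alpha$. Since $d\alpha=-\alpha\wedge\alpha$, we obtain $*d\alpha=-2\alpha$ in the sense of distributions.

Identify $\Sph^3$ with $SU(2)$ and let $t_1,t_2,t_3$ be an orthonormal basis of $\mathfrak{su}(2)$ with $[t_i,t_j]=2t_k$ for cyclic $(i,j,k)$. Let $e_a$ be the corresponding left-invariant vector fields and $\theta^a$ the dual one-forms, so that $*d\theta^a=-2\theta^a$. We write $\alpha=\sum_a\alpha_a\theta^a$. The equation $*d\alpha=-2\alpha$ says that $e_a\alpha_b=e_b\alpha_a$. It also implies that $\alpha$ is co-closed, that is, $\sum_ae_a\alpha_a=0$. Hence
$$
\Delta\alpha_b=\sum_ae_ae_b\alpha_a=\sum_a[e_a,e_b]\alpha_a=2\sum_{a,c}\epsilon_{abc}\,e_c\alpha_a=0\,,
$$
and the matrices $\alpha_a$ are constant.

Because $\beta=\alpha$, the map $t_a\mapsto\alpha_a$ is a representation of $\mathfrak{su}(2)$. On an irreducible summand of dimension $d$ the Casimir operator $-\sum_a\alpha_a^2$ equals $d^2-1$. Thus
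$$
3=|\alpha|^2=\tfrac12\sum d\,(d^2-1)\,,
$$
where the sum runs over the summands. So one summand has dimension two and all others are trivial. Consequently there is a $g_2\in SU(N)$ with $u^{-1}du=(\iota g_2)^{-1}d(\iota g_2)$, and $u(\iota g_2)^{-1}$ is constant, as claimed.

Finally, we recall the computation from \cite{Ma} for $L>\sqrt2$. Let $\Phi$ be a conformal map of $\Sph^3$ with stretching factor $\lambda(\xi)=(c+\sqrt{c^2-1}\,\xi_4)^{-1}$, where $c\geq1$. Then $\int\lambda^2\,d\sigma=2/(1+c)$ and $\int\lambda^4\,d\sigma=c$, so the energy of $\iota\circ\Phi$ on $\Sph^3_L$ is
$$
6\pi^2\left(\frac{2L}{1+c}+\frac cL\right).
$$
The derivative of this expression at $c=1$ is negative if $L>\sqrt2$.
\end{proof}


\section{Zero modes and binding}\label{sec:zero}

This section is devoted to Theorem \ref{binding}. Subsection \ref{sec:algebra} contains two matrix inequalities whose constants do not depend on $N$. In Subsection \ref{sec:proofbinding} we insert them into the Weitzenb\"ock formula for a zero mode.

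\subsection{Two matrix inequalities}\label{sec:algebra}

Let $\sigma_1,\sigma_2,\sigma_3$ be the Pauli matrices and let $\sigma_0$ be the $2\times2$ identity matrix.

\begin{lemma}[\textbf{Pointwise bounds}]\label{algebra}
Let $\alpha_1,\alpha_2,\alpha_3$ be skew-Hermitian $N\times N$ matrices and define $\beta_k$ as above. Then
\begin{equation}\label{eq:commutator}
\sqrt3\,|\beta|\leq|\alpha|^2\,.
\end{equation}
Moreover, in the operator norm on $\C^2\otimes\C^N$,
\begin{equation}\label{eq:clifford}
\Big\|\sum_{k=1}^3\sigma_k\otimes i\beta_k\Big\|\leq\sqrt3\,|\beta|\,.
\end{equation}
\end{lemma}

\begin{proof}
The first bound is familiar from Yang--Mills theory \cite{BoLa}. Let $X$ and $Y$ be skew-Hermitian and work in an eigenbasis of $X$, with eigenvalues $ix_a$. Then
$$
|[X,Y]|^2=\tfrac12\sum_{a,b}(x_a-x_b)^2|Y_{ab}|^2\leq4|X|^2|Y|^2\,,
$$
since $(x_a-x_b)^2\leq2\sum_cx_c^2=4|X|^2$. It follows that
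$$
|\beta|^2\leq\sum_{i<j}|\alpha_i|^2|\alpha_j|^2\leq\tfrac13|\alpha|^4\,.
$$

To prove \eqref{eq:clifford}, let $\Psi\in\C^2\otimes\C^N$ be a unit vector. We expand the projection onto $\Psi$ as
$$
\Psi\Psi^*=\tfrac12\sum_{\mu=0}^3\sigma_\mu\otimes A_\mu
$$
with Hermitian matrices $A_\mu$. Taking the trace of the square gives $\sum_\mu\tr A_\mu^2=2$. The matrix $A_0$ is the partial trace of $\Psi\Psi^*$ over $\C^2$, so it has trace one and rank at most two. Hence $\tr A_0^2\geq\frac12$ and $\sum_{k=1}^3\tr A_k^2\leq\frac32$. By the Schwarz inequality,
$$
\Big|\Big\langle\Psi,\sum_k\sigma_k\otimes i\beta_k\,\Psi\Big\rangle\Big|
=\Big|\sum_k\tr(A_k\,i\beta_k)\Big|
\leq\sqrt{\tfrac32}\cdot\sqrt2\,|\beta|\,.
$$
The operator in \eqref{eq:clifford} is Hermitian, so this proves the bound.
\end{proof}

\subsection{Proof of Theorem \ref{binding}}\label{sec:proofbinding}

\emph{Step 1. A zero mode.} Assume first that $u:\Sph^3\to SU(N)$ is smooth. For $0\leq\tau\leq1$ let $D_\tau$ be the Dirac operator on $\Sph^3$ twisted by the unitary connection $d+\tau\alpha$ on the trivial bundle with fibre $\C^N$. Thus
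$$
D_\tau=(1-\tau)D_0+\tau\,u^{-1}D_0u\,.
$$
We use the following case of the index theorem \cite{AtPaSi,Ge}: \emph{on a closed spin three-manifold the spectral flow of this family equals, up to a sign convention, $(24\pi^2)^{-1}\int\tr(u^{-1}du)^3$.} Since $B[u]\neq0$, the operators $D_\tau$ cannot all be invertible. We fix a $\tau$ and a smooth spinor $\Psi\not\equiv0$ with $D_\tau\Psi=0$, and we write $\nabla\Psi$ for its twisted covariant derivative.

\emph{Step 2. A differential inequality.} The curvature of $d+\tau\alpha$ is $F=-\tau(1-\tau)\,\alpha\wedge\alpha$, that is, $F_{ij}=-2\tau(1-\tau)\beta_k$. Since $\Sph^3$ has scalar curvature $6$, the Weitzenb\"ock formula \cite[Ch.~II, \S8]{LaMi} reads
$$
D_\tau^2=\nabla^*\nabla+\tfrac32+\sum_{i<j}e_i\cdot e_j\cdot F_{ij}\,.
$$
For cyclic $(i,j,k)$ the Clifford product $e_i\cdot e_j$ acts as $\pm i\sigma_k$, with a sign independent of $k$. By \eqref{eq:clifford} the last term therefore has norm at most $2\tau(1-\tau)\sqrt3\,|\beta|\leq\frac32V_u$. Hence
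\begin{equation}\label{eq:bochner}
\tfrac12\Delta|\Psi|^2\geq|\nabla\Psi|^2+\tfrac32(1-V_u)|\Psi|^2\,.
\end{equation}

For $\epsilon>0$ put $h:=(|\Psi|^2+\epsilon)^{1/2}$. We need the refined Kato inequality
\begin{equation}\label{eq:kato}
|\nabla\Psi|^2\geq\tfrac32|\nabla h|^2\,.
\end{equation}
To see it at a given point, choose $e_1$ parallel to $\nabla h$, so that $|\nabla h|\leq|\nabla_1\Psi|$. The equation $\sum_ke_k\cdot\nabla_k\Psi=0$ gives
$$
|\nabla_1\Psi|^2\leq2\left(|\nabla_2\Psi|^2+|\nabla_3\Psi|^2\right).
$$
Thus $3|\nabla_1\Psi|^2\leq2|\nabla\Psi|^2$, which is \eqref{eq:kato}.

The left side of \eqref{eq:bochner} equals $h\Delta h+|\nabla h|^2$. So the smooth function $\psi_\epsilon:=h^{1/2}$ satisfies
$$
\psi_\epsilon\Delta\psi_\epsilon=\frac{h\Delta h-\frac12|\nabla h|^2}{2h}\geq\frac34(1-V_u)\frac{|\Psi|^2}h\,.
$$
Integrating, we find
$$
\frac43\int_{\Sph^3}|\nabla\psi_\epsilon|^2\leq\int_{\Sph^3}(V_u-1)\frac{|\Psi|^2}h\,.
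$$
As $\epsilon\to0$, the functions $\psi_\epsilon$ converge uniformly to $\psi:=|\Psi|^{1/2}$ and the right side converges to $\int(V_u-1)\psi^2$. By lower semicontinuity, $\psi$ belongs to $H^1(\Sph^3)$ and satisfies \eqref{eq:bind}.

\emph{Step 3. Admissible maps on $\Sph^3$.} Smooth maps are dense in $W^{1,3}(\Sph^3,SU(N))$ \cite{ScUh,BrNi}. Let $u_n$ be smooth with $u_n\to u$ in $W^{1,3}$. Then $B[u_n]\to B[u]$ and $V_{u_n}\to V_u$ in $L^{3/2}$. For large $n$, Step 2 provides functions $\psi_n$ with
$$
1=\int_{\Sph^3}\left(\tfrac43|\nabla\psi_n|^2+\psi_n^2\right)\leq\int_{\Sph^3}V_{u_n}\psi_n^2\,.
$$
Along a subsequence, $\psi_n\to\psi$ weakly in $H^1$ and almost everywhere, and so $\psi_n^2\to\psi^2$ weakly in $L^3$. Therefore
$$
\int_{\Sph^3}\left(\tfrac43|\nabla\psi|^2+\psi^2\right)\leq1\leq\int_{\Sph^3}V_u\psi^2\,.
$$
In particular $\psi\neq0$, and $V_u$ binds.

\emph{Step 4. Admissible maps on $\R^3$.} Let $\mathcal S:\R^3\to\Sph^3$ be the inverse stereographic projection, with stretching factor $\Omega(x)=2/(1+|x|^2)$. The $L^3$ norm of $du$ is conformally invariant, and a point is removable for bounded $W^{1,3}$ functions. Hence $\tilde u:=u\circ\mathcal S^{-1}$ belongs to $W^{1,3}(\Sph^3,SU(N))$ and has non-zero degree. These are the only properties used in Step 3, so $V_{\tilde u}$ binds, say with a function $\tilde\psi$.

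We have $V_u=\Omega^2\,V_{\tilde u}\circ\mathcal S$. By the conformal covariance of $-\Delta+\frac34$ on $\Sph^3$, the function $\psi:=\Omega^{1/2}\,\tilde\psi\circ\mathcal S$ belongs to $\dot H^1(\R^3)$ and
$$
\tfrac43\int_{\R^3}|\nabla\psi|^2=\int_{\Sph^3}\left(\tfrac43|\nabla\tilde\psi|^2+\tilde\psi^2\right)
\leq\int_{\Sph^3}V_{\tilde u}\tilde\psi^2=\int_{\R^3}V_u\psi^2\,.
$$
This proves the theorem. \qed


\section{Binding potentials on the sphere and in space}\label{sec:size}

Here we prove the two parts of Proposition \ref{size}.

\subsection{Binding on the sphere}

In this subsection all norms are taken with respect to $\sigma$. We use the duality between eigenvalue bounds and interpolation inequalities on the sphere, as in \cite{DoEsLa}. The inequality that we need is due to Bidaut-V\'eron and V\'eron \cite{BiVe} and to Beckner \cite{Be}. Since its cases of equality matter at $L=\sqrt2$, we recall Beckner's derivation.

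\begin{lemma}[\textbf{Interpolation inequality}]\label{interpolation}
For real $\psi\in H^1(\Sph^3)$,
\begin{equation}\label{eq:interpolation}
\|\psi\|_4^2\leq\tfrac23\|\nabla\psi\|_2^2+\|\psi\|_2^2\,,
\end{equation}
with equality only for constants.
\end{lemma}

\begin{proof}
The sharp Hardy--Littlewood--Sobolev inequality on $\Sph^3$ with exponent $3/2$ states that constants maximize
$$
\|f\|_{4/3}^{-2}\iint f(\xi)\,|\xi-\eta|^{-3/2}f(\eta)\,d\sigma(\xi)\,d\sigma(\eta)\,.
$$
This is Lieb's theorem \cite{Li}; the exponent $3/2$ is also covered by the proof in \cite{FrLi}. By the Funk--Hecke formula, the eigenvalue of the kernel on spherical harmonics of degree $l$, divided by its eigenvalue on constants, is $1/\gamma_l$, where
$$
\gamma_0=1\,,\qquad\frac{\gamma_{l+1}}{\gamma_l}=\frac{4l+9}{4l+3}\,.
$$
By duality, $\|\psi\|_4^2\leq\sum_l\gamma_l\|\psi_l\|_2^2$, where $\psi_l$ is the component of $\psi$ of degree $l$.

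The right side of \eqref{eq:interpolation} is $\sum_l\delta_l\|\psi_l\|_2^2$ with $\delta_l=1+\frac23l(l+2)$. We have $\gamma_0=\delta_0$ and $\gamma_1=\delta_1$, and for $l\geq1$
$$
\frac{\gamma_{l+1}}{\gamma_l}-1=\frac6{4l+3}<\frac{4l+6}{2l^2+4l+3}=\frac{\delta_{l+1}}{\delta_l}-1\,.
$$
Thus $\gamma_l<\delta_l$ for $l\geq2$. This proves \eqref{eq:interpolation}, and it shows that equality requires $\psi=a+b\,\xi\cdot e$ with a unit vector $e$. For such a function the squares of the left and right sides of \eqref{eq:interpolation} are
$$
a^4+\tfrac32a^2b^2+\tfrac18b^4\qquad\text{and}\qquad a^4+\tfrac32a^2b^2+\tfrac9{16}b^4\,.
$$
They agree only if $b=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{size} (1)]
Put $c:=L^2/2\leq1$ and let $\psi$ satisfy \eqref{eq:bind}. Since $\frac23(1+c)\leq\frac43$, Lemma \ref{interpolation} and the Schwarz inequality give
\begin{align*}
(1+c)\|\psi\|_4^2&\leq\tfrac43\|\nabla\psi\|_2^2+(1+c)\|\psi\|_2^2\\
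&\leq\int_{\Sph^3}(V+c)\psi^2\,d\sigma\leq\|V+c\|_2\,\|\psi\|_4^2\,.
\end{align*}
Hence $\|V+c\|_2^2\geq(1+c)^2$, which is \eqref{eq:sizesphere}. In the case of equality, $\psi$ is constant by the lemma and $V+c$ is proportional to $\psi^2$. So $V$ is constant, and this constant is $1$.
\end{proof}

\subsection{Binding in Euclidean space}

We reduce to radial functions and then estimate the Birman--Schwinger operator by its Hilbert--Schmidt norm. The resulting expression is handled by splitting at a radius, in the manner of Carlen and Loss's proof of the sharp Nash inequality \cite{CaLo}. The Bessel zero enters through the following lemma.

\begin{lemma}[\textbf{Weighted Hardy inequality}]\label{hardy}
Let $R_0:=j_{2,1}^2/4$ and $R>0$. If $m$ is absolutely continuous on $[0,R]$ with $m(0)=0$, then
$$
\int_0^R\frac{m^2}{r^3}\,dr\leq\frac R{R_0}\int_0^R\frac{(m')^2}{r^2}\,dr\,.
$$
\end{lemma}

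\begin{proof}
By scaling we may take $R=R_0$. Put
$$
y(r):=r^{3/2}J_3(2\sqrt r)\,,\qquad z(r):=r^{-1}J_2(2\sqrt r)\,.
$$
The recurrence relations for Bessel functions give $y'=r^2z$ and $z'=-y/r^3$. Moreover $y(0)=0$, $z>0$ on $(0,R_0)$ and $z(R_0)=0$. By the Schwarz inequality,
$$
m(r)^2\leq y(r)\int_0^r\frac{m'(s)^2}{y'(s)}\,ds\,.
$$
Dividing by $r^3$ and integrating, we obtain
$$
\int_0^{R_0}\frac{m^2}{r^3}\,dr\leq\int_0^{R_0}\frac{m'(s)^2}{y'(s)}\int_s^{R_0}\frac{y(r)}{r^3}\,dr\,ds
=\int_0^{R_0}\frac{m'(s)^2\,z(s)}{y'(s)}\,ds\,.
$$
Since $z/y'=s^{-2}$, this is the assertion.
\end{proof}

\begin{proof}[Proof of Proposition \ref{size} (2)]
Let $U$ be the symmetric decreasing rearrangement of $\frac34V$. By the P\'olya--Szeg\H o and Hardy--Littlewood inequalities \cite[Lem.~7.17 and Thm.~3.4]{LiLo}, the rearrangement $\psi^*$ of the function in \eqref{eq:bind} satisfies $\int|\nabla\psi^*|^2\leq\int U(\psi^*)^2$. The function $\chi(r):=r\psi^*(r)$ vanishes at $r=0$, and the last inequality becomes
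$$
\int_0^\infty(\chi')^2\,dr\leq\int_0^\infty U\chi^2\,dr\,.
$$
Thus the operator $(Tg)(r):=U(r)^{1/2}\int_0^rg(s)\,ds$ on $L^2(0,\infty)$ has norm at least one. The integral kernel of $TT^*$ is $U(r)^{1/2}\min\{r,s\}\,U(s)^{1/2}$, and its Hilbert--Schmidt norm dominates its operator norm. Therefore
\begin{equation}\label{eq:trace}
1\leq\int_0^\infty\!\!\int_0^\infty U(r)U(s)\min\{r,s\}^2\,dr\,ds=2\int_0^\infty\frac{m(t)^2}{t^3}\,dt\,,
\end{equation}
where $m(t):=\int_0^tU(r)r^2\,dr$. For the equality we used
$$
\min\{r,s\}^2=2r^2s^2\int_{\max\{r,s\}}^\infty t^{-3}\,dt\,.
$$

Let
$$
I_1:=\int_0^\infty Ur^2\,dr\,,\qquad I_2:=\int_0^\infty U^2r^2\,dr=\int_0^\infty\frac{(m')^2}{r^2}\,dr\,.
$$
We split the last integral in \eqref{eq:trace} at $t=R$, applying Lemma \ref{hardy} for $t<R$ and the bound $m\leq I_1$ for $t>R$. This gives
$$
1\leq\frac{2R\,I_2}{R_0}+\frac{I_1^2}{R^2}\qquad\text{for every}\ R>0\,.
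$$
With the choice $R^3=R_0I_1^2/I_2$ the right side is $3(I_1I_2/R_0)^{2/3}$, so $I_1I_2\geq3^{-3/2}R_0$. Rearrangement preserves the $L^1$ and $L^2$ norms, and we conclude that
$$
\int_{\R^3}V\,dx\int_{\R^3}V^2\,dx=\left(\frac43\right)^3(4\pi)^2\,I_1I_2\geq\frac{256\,\pi^2j_{2,1}^2}{3^{9/2}}=\left(2\pi^2\kappa\right)^2.
$$
This is \eqref{eq:sizeeuclid}.
\end{proof}


\end{document}
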